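\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{A Volterra equation proof of the sharp interface limit\\ in a phase field model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 1D phase field model of cell motility studied by Berlyand, Potomkin and Rybalko. They showed that, for any value of the coupling parameter, the interface velocity follows a nonlinear algebraic law in the sharp interface limit as long as it remains spectrally stable. We give a short self-contained proof of this theorem. The equation for the orientation field is solved explicitly with the heat kernel, which leaves a scalar Volterra equation for the velocity. Spectral stability makes the resolvent kernel of this equation decay exponentially, and one Gronwall argument finishes the proof. The argument also gives a rate of convergence and bounds the initial layer.
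\end{abstract}

\end{frontmatter}

\section{Introduction}

A eukaryotic cell crawls on a substrate because its actin filaments push the membrane forward. In the model of Ziebert, Swaminathan and Aranson \cite{ZSA} the cell is described by a phase field $\rho$, and the filaments by an orientation field $P$ which is created at the membrane. Berlyand, Potomkin and Rybalko \cite{BPR,BPRnote} formally derived the motion of the membrane in a version of this model when the width $\ve$ of the interface tends to zero. The limiting motion was studied in \cite{MBRZ}, and the regime of small $\ve$ was simulated in \cite{BM}.

The limit is justified in \cite{BPR} for the 1D model problem
\begin{align}
\partial_t\rho_\ve&=\partial_x^2\rho_\ve-\frac{W'(\rho_\ve)}{\ve^2}-P_\ve\partial_x\rho_\ve+\frac{F(t)}{\ve},\label{P1}\\
\partial_tP_\ve&=\ve\partial_x^2P_\ve-\frac1\ve P_\ve-\beta\partial_x\rho_\ve,\qquad x\in\R,\quad 0<t\le T.\label{P2}
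\end{align}
Here $\beta>0$ is the coupling parameter and $F\in C[0,T]$ is given. The potential $W\in C^3(\R)$ vanishes at $\rho_-=0$ and $\rho_+=1$, is positive elsewhere, and satisfies $\kappa_\pm:=W''(\rho_\pm)>0$. We set $\kappa=\min\kappa_\pm$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\R)$.

Let $\theta$ be the standing wave: $\theta''=W'(\theta)$, $\theta(-\infty)=0$, $\theta(0)=1/2$, $\theta(+\infty)=1$. It is increasing, and $\theta(1-\theta)$, $\theta'$, $\theta''$, $\theta'''$ decay exponentially. For $a\in\R$ put
\[
h=(\theta')^2,\qquad c_0=\|\theta'\|^2,\qquad \mathcal A_a=-\partial_y^2-a\partial_y+1,\qquad \psi_a=-\beta\mathcal A_a^{-1}\theta',\qquad \Phi_\beta(a)=(\psi_a,h).
\]
The Fourier transform shows that $a\mapsto\psi_a$ is smooth with values in $H^3(\R)$. The limiting law for the interface velocity is
\begin{equation}\label{law}
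c_0V(t)=\Phi_\beta(V(t))-F(t).
\end{equation}
For large $\beta$ this equation may have several roots. Following \cite{BPR}, we define the set of \emph{stable velocities} by
\begin{equation}\label{stable}
\mathcal S=\{a\in\R:\ \sigma(\mathcal T_a)\subset\{\Re\lambda>0\}\},\qquad
\mathcal T_af=\mathcal A_af-c_0^{-1}(f,h)\,\psi_a'\quad\text{in }L^2(\R).
\end{equation}
The main theorem on this problem, \cite[Theorem 6]{BPR}, says that the interface follows any continuous branch of stable roots of \eqref{law}, provided it starts near that branch. Our purpose is to give a simpler proof of it.

\subsection{Techniques}

For small $\beta$ the limit was obtained in \cite{BRP} by a high order expansion in the spirit of \cite{MS}, and in \cite{BPR} by a contraction argument. The only proof for general $\beta$ that we know is the one in \cite{BPR}. It has four parts:
\begin{itemize}
\item[(a)] energy estimates and a splitting of $P_\ve$ reduce the system to a nonlocal nonlinear PDE;
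\item[(b)] sectorial resolvent bounds give uniform exponential decay of the semigroups $e^{-\tau\mathcal T_a}$;
\item[(c)] a smoothing estimate for these semigroups compensates for the derivative in the nonlinearity;
\item[(d)] a local stability lemma is iterated over time intervals of length $\sqrt\ve$.
\end{itemize}

We keep the ansatz of \cite{BPR} and a shortened form of the energy estimates in (a). The splitting and parts (b)--(d) are not needed. The reason is that \eqref{P2} is a damped heat equation, so $P_\ve$ is an explicit functional of the path of the interface, up to an error $O(\ve)$. The velocity therefore solves a \emph{scalar} Volterra equation, in which no derivative is lost. To estimate the velocity at a given time, we compare its whole past with the single constant that \eqref{law} prescribes at that time. The kernel forgets the past exponentially fast, so no partition of $[0,T]$ is required.

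The tools are classical. The Laplace transform criterion for decay of a Volterra resolvent goes back to Paley and Wiener, see \cite[Chapter 2]{GLS}. It is a standard route to stability in mean field models, e.g., for Landau damping \cite{MV}, the Kuramoto model \cite{Die} and neuron populations \cite{CCT}. Eliminating a diffusing field in favor of a memory term is common for self-propelled particles \cite{DN}, and freezing of coefficients is the usual approach to slowly varying systems \cite{Des}. The Laplace transform of our kernel is, up to normalization, the function that locates the eigenvalues of $\mathcal T_a$ in \cite[Theorem 5]{BPR}. No result of \cite{BPR} is used below.

\subsection{Main results}

Theorem \ref{thm:repr} constructs the interface location $x_\ve(t)$ of \cite{BPR}. The main result, Theorem \ref{thm:main}, states that along a stable branch $V(t)$
\[
|\dot x_\ve(t)-V(t)|\le C\Bigl(\ve+\max_{|t'-t''|\le\ve}|F(t')-F(t'')|\Bigr)+\text{initial layer},
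\]
where the initial layer decays like $e^{-\omega t/\ve}$. The hypotheses are those of \cite{BPR}: $\beta$ is arbitrary, $F$ is only continuous, and the initial orientation field lies within a fixed distance $\delta$ of equilibrium.

One point in the statement needs a correction. In \cite[Theorem 6]{BPR} the conclusion is phrased as convergence in $C^1[0,T]$. With $\delta$ fixed this is false at $t=0$ (Remark \ref{rem:layer} gives a counterexample), and the estimates in \cite{BPR} contain an initial layer as well. We obtain convergence in $C[0,T]$ and in $C^1[t_0,T]$ for every $t_0>0$, and in $C^1[0,T]$ when the data produce no layer.

Section \ref{sec:repr} justifies the representation of $\rho_\ve$ and derives a formula for the velocity. Section \ref{sec:limit} passes to the limit. The spectral gap of the linearized Allen--Cahn operator is recalled in \ref{app}. Throughout, $\ve$ is sufficiently small and constants $C$ do not depend on $\ve$ or on time.

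\section{Representation of solutions and the interface velocity}\label{sec:repr}

\subsection{Asymptotic representation for $\rho_\ve$}

We take initial data $\rho_\ve(x,0)=\theta(x/\ve)+\ve v_\ve(x/\ve)$ and $P_\ve(x,0)=p_\ve(x/\ve)$, where
\begin{equation}\label{data}
v_\ve=(1-\theta)b_\ve^-+\theta b_\ve^++g_\ve,\qquad
|b_\ve^\pm|+\|g_\ve\|+\ve\|g_\ve\|_{L^\infty}+\|p_\ve\|_{H^1}\le C,
\end{equation}
and $b^\pm_\ve$ are constants. The far field is described by $\chi=(1-\theta(y))\chi^-(t)+\theta(y)\chi^+(t)$, where
\begin{equation}\label{chi}
\ve^2\dot\chi^\pm=F(t)-\ve^{-1}W'(\rho_\pm+\ve\chi^\pm),\qquad \chi^\pm(0)=b^\pm_\ve .
\end{equation}
As in \cite{BPR}, we look for $x_\ve(t)$ such that
\begin{equation}\label{ansatz}
\rho_\ve=\theta(y)+\ve\chi(y,t)+\ve u(y,t),\qquad P_\ve=Q(y,t),\qquad y=\frac{x-x_\ve(t)}{\ve},\qquad (u,\theta')=0 .
\end{equation}

\begin{remark}
The requirement $u\in L^2$ forces $\chi^\pm(0)=b_\ve^\pm$. The data $v_\ve\in L^2$ of \cite{BPR} correspond to $b_\ve^\pm=0$, which is the initial value of $\chi^\pm$ in \cite{BPRnote}. The initial value in \cite{BPR} is $F(0)/\kappa_\pm$. Condition \eqref{data} covers both choices.
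\end{remark}

Errors will be measured by
\[
\mu_\ve=\ve+\max_{|t-t'|\le\ve}|F(t)-F(t')|,\qquad b_\ve=\max_\pm|\kappa_\pm b_\ve^\pm-F(0)| .
\]
Note that $\mu_\ve\to0$, $b_\ve\le C$, and
\begin{equation}\label{modulus}
|F(t)-F(t')|\le\mu_\ve\,(1+|t-t'|/\ve).
\end{equation}

\begin{lemma}\label{lem:chi}
On $[0,T]$ we have $|\chi^\pm|\le C$ and $\ve^2|\dot\chi^\pm|\le C(\mu_\ve+b_\ve e^{-\kappa t/\ve^2})$.
\end{lemma}

\begin{proof}
For bounded $\chi^\pm$, equation \eqref{chi} reads $\ve^2\dot\chi^\pm=F-\kappa_\pm\chi^\pm+O(\ve)$. So the interval $[-B,B]$ is invariant if $B$ is fixed with $\kappa B>\max|F|$, and this gives the first bound. By variation of constants,
\[
\kappa_\pm\chi^\pm(t)-F(t)=e^{-\kappa_\pm t/\ve^2}\bigl(\kappa_\pm b_\ve^\pm-F(t)\bigr)+\int_0^{t/\ve^2}\kappa_\pm e^{-\kappa_\pm s}\bigl(F(t-\ve^2s)-F(t)+O(\ve)\bigr)\,ds .
\]
The second bound now follows from \eqref{modulus}.
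\end{proof}

\subsection{Validation of the representation}

\begin{theorem}[Representation and velocity]\label{thm:repr}
Assume \eqref{data}. Then the solution of \eqref{P1}--\eqref{P2} exists and is bounded on $[0,T]$, and there is $x_\ve\in C^1[0,T]$ such that \eqref{ansatz} holds with
\[
\|u\|+\|Q\|_{H^1}\le C,\qquad |x_\ve(0)|\le C\ve^2,\qquad \|Q(\cdot,0)-p_\ve\|\le C\ve .
\]
Moreover,
\begin{equation}\label{velocity}
\bigl|c_0\dot x_\ve(t)-(Q,h)+F(t)\bigr|\le C\bigl(\mu_\ve+b_\ve e^{-\kappa t/\ve^2}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix $M\ge2$, independent of $\ve$, with $|\rho_\ve(x,0)|\le M$. Modify $W$ outside $[-M-1,M+1]$ so that $W'$, $W''$, $W'''$ are bounded. Step 4 will show that the solution never sees this modification.

For fixed $\ve$ we use the standard local theory. The system for $U=\rho_\ve-(\theta+\ve\chi)(x/\ve,t)$ and $P_\ve$ is semilinear. Its nonlinearities are globally Lipschitz, except for the product $P_\ve\partial_xU$, which satisfies $\|P_\ve\partial_xU\|\le\|P_\ve\|_{H^1}\|\partial_xU\|$. Picard iteration gives a unique local solution with $U\in C_tL^2\cap L^2_tH^1$ and $P_\ve\in C_tH^1\cap L^2_tH^2$. It continues as long as $\|U\|+\|P_\ve\|_{H^1}$ stays bounded.

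From now on we use the fast time $\tau=t/\ve$ and write
\[
X(\tau)=x_\ve(\ve\tau)/\ve,\qquad V_\ve(\tau)=X'(\tau)=\dot x_\ve(\ve\tau),\qquad R=\theta+\ve\chi+\ve u .
\]

\medskip\noindent STEP 1 (\emph{choice of $X$}).
The orthogonality condition in \eqref{ansatz} reads
\[
J(X,\tau):=\bigl(\rho_\ve(\ve X+\ve\,\cdot\,,\ve\tau)-\theta-\ve\chi,\ \theta'\bigr)=0 .
\]
The function $J$ is $C^1$ up to $\tau=0$, because in the weak form of \eqref{P1} all derivatives can be moved onto $\theta'$ and $P_\ve\theta'$. At $\tau=0$ we have $J=c_0X+O(X^2+\ve)$, so there is a root $X(0)=O(\ve)$. Since $\|f(\cdot+X)-f\|\le|X|\,\|f'\|$, we get $\|u(\cdot,0)\|\le C$ and $\|Q(\cdot,0)-p_\ve\|\le C\ve$.

At a root, $\partial_XJ=c_0-\ve(\chi+u,\theta'')$. This is at least $c_0/2$ as long as
\begin{equation}\label{boot}
\|u\|+\|Q\|_{H^1}<\ve^{-1/2}.
\end{equation}
The implicit function theorem gives $X\in C^1$ on a maximal interval on which the solution exists and \eqref{boot} holds. Steps 2 and 3 take place on this interval.

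\medskip\noindent STEP 2 (\emph{equations for $u$, $Q$ and $V_\ve$}).
Let $L=-\partial_y^2+W''(\theta)$ and $D(s,b)=\ve^{-1}(W'(s+\ve b)-W'(s))$. Substituting \eqref{ansatz} in \eqref{P1}--\eqref{P2} gives
\begin{align}
\ve u_\tau+Lu&=(V_\ve-Q)R_y+r-n,\label{equ}\\
Q_\tau&=Q_{yy}+V_\ve Q_y-Q-\beta R_y,\label{eqQ}
\end{align}
where
\[
r=\chi_{yy}-D(\theta,\chi)+F-\ve\chi_\tau,\qquad n=D(\theta+\ve\chi,u)-W''(\theta)u .
\]
By Taylor's formula, $|n|\le C\ve(|u|+u^2)$ and $r=F-\ve\chi_\tau-L\chi+O(\ve)$. By \eqref{chi} we also have
\[
r=\chi_{yy}+(1-\theta)\bigl[D(0,\chi^-)-D(\theta,\chi)\bigr]+\theta\bigl[D(1,\chi^+)-D(\theta,\chi)\bigr].
\]
On bounded sets $D$ is Lipschitz uniformly in $\ve$. Hence $|r|\le C(|\theta''|+\theta(1-\theta))$ and $\|r\|\le C$.

Pair \eqref{equ} with $\theta'$. Use $L\theta'=0$, $(u,\theta')=0$ and $\int\theta'=1$, and integrate by parts in the terms containing $\chi_y+u_y$. The result is
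\begin{equation}\label{eqV}
\bigl(c_0-\ve(\chi+u,\theta'')\bigr)V_\ve=(Q,h)-F+\ve(\chi_\tau,\theta')+O\bigl(\ve(1+\|u\|^2+\|Q\|_{H^1}^2)\bigr).
\end{equation}

\medskip\noindent STEP 3 (\emph{energy estimates}).
Pair \eqref{equ} with $u$. The term with $V_\ve$ drops out, because $R_y$ is a multiple of $\theta'$ plus $\ve u_y$. By Lemma \ref{lem:gap} and $\|f\|_{L^\infty}\le\|f\|_{H^1}$,
\[
\frac\ve2\frac{d}{d\tau}\|u\|^2+\nu\|u\|_{H^1}^2\le C(1+\|Q\|)\|u\|+C\ve\bigl(1+\|u\|+\|Q\|_{H^1}\bigr)\|u\|_{H^1}^2 .
\]
By \eqref{boot} the last term is at most $C\sqrt\ve\,\|u\|_{H^1}^2$. Thus
\begin{equation}\label{enu}
\ve\frac{d}{d\tau}\|u\|^2+\nu\|u\|_{H^1}^2\le C(1+\|Q\|^2).
\end{equation}
Next pair \eqref{eqQ} with $Q-Q_{yy}$. Again $V_\ve$ drops out, and since $\|Q-Q_{yy}\|\ge\|Q\|_{H^1}$,
\begin{equation}\label{enQ}
\frac{d}{d\tau}\|Q\|_{H^1}^2+\|Q\|_{H^1}^2\le\beta^2\|R_y\|^2\le C+C\ve^2\|u\|_{H^1}^2 .
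\end{equation}
Add $\ve$ times \eqref{enu} to \eqref{enQ}. Then $Y=\|Q\|_{H^1}^2+\ve^2\|u\|^2$ satisfies $Y'+Y/2\le C$. Hence $\|Q\|_{H^1}\le C$, and \eqref{enu} gives $\|u\|\le C$.

By \eqref{eqV} and Lemma \ref{lem:chi}, $V_\ve$ is bounded and \eqref{velocity} holds. These bounds improve \eqref{boot} and allow us to continue both the solution and $X$. So the maximal interval is all of $[0,T/\ve]$.

\medskip\noindent STEP 4 (\emph{removing the modification of $W$}).
Let $\Lambda=1+\sup|W'|$. The maximum principle for \eqref{P1} gives
\[
\|R(\tau)\|_{L^\infty}\le\|R(s)\|_{L^\infty}+\Lambda(\tau-s)/\ve,\qquad s\le\tau .
\]
If $\tau\le\ve/\Lambda$, take $s=0$. Otherwise integrate \eqref{enu} over $[\tau-\ve/\Lambda,\tau]$ to find a point $s$ in this interval with $\|u(s)\|_{H^1}\le C$. At that point $\|R(s)\|_{L^\infty}\le1+C\ve\le M$. In both cases $\|R(\tau)\|_{L^\infty}\le M+1$.
\end{proof}

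\begin{remark}
The function $x_\ve$ is determined by \eqref{ansatz} and the bound on $\|u\|$, so it is the interface location of \cite{BPR}. Indeed, two such choices of $X$ differ by $O(\ve)$, and $\partial_XJ>0$ between them.
\end{remark}

\section{Sharp interface limit for arbitrary $\beta$}\label{sec:limit}

\subsection{Stable velocities and the memory kernel}

Let $\mathcal V\subset\mathcal S$ be a compact interval. We write $C_*$ for positive constants that depend only on $W$, $\beta$ and $\mathcal V$. Let $G_s$ be the kernel of $e^{s\partial_y^2}$, and for $a\in\mathcal V$, $s\ge0$ define
\[
K_a(s,z)=c_0^{-1}e^{-s}\bigl((G_s*\psi_a')(\cdot+z),\,h\bigr),\qquad
k_a(s)=K_a(s,as)=c_0^{-1}\bigl(e^{-s\mathcal A_a}\psi_a',\,h\bigr).
\]
Since $\psi_a'$ is bounded in $H^2$,
\begin{equation}\label{Kbound}
|\partial_zK_a(s,z)|+|k_a(s)|+|k_a'(s)|\le C_*e^{-s}.
\end{equation}
Write $(k\star f)(s)=\int_0^sk(s-\sigma)f(\sigma)\,d\sigma$. The series $\Gamma_a=k_a+k_a\star k_a+\cdots$ converges to a continuous function of at most exponential growth, and
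\begin{equation}\label{resolvent}
\xi=k_a\star\xi+f\quad\text{implies}\quad\xi=f+\Gamma_a\star f .
\end{equation}
The next lemma is the only place where stability is used.

\begin{lemma}\label{lem:kernel}
There is $\gamma\in(0,1/4)$ such that $|\Gamma_a(s)|\le C_*e^{-2\gamma s}$ for all $a\in\mathcal V$ and $s\ge0$. Moreover, $|c_0-\Phi_\beta'(a)|\ge1/C_*$ on $\mathcal V$.
\end{lemma}

\begin{proof}
The Laplace transform
\[
\hat k_a(\lambda)=\int_0^\infty e^{-\lambda s}k_a(s)\,ds=c_0^{-1}\bigl((\mathcal A_a+\lambda)^{-1}\psi_a',\,h\bigr),\qquad\Re\lambda>-1,
\]
is holomorphic in $\lambda$ and continuous in $(a,\lambda)$. By \eqref{Kbound} and an integration by parts, $|\hat k_a(\lambda)|\le C_*/(1+|\lambda|)$ for $\Re\lambda\ge-1/2$.

If $\hat k_a(\lambda)=1$, then $f=(\mathcal A_a+\lambda)^{-1}\psi_a'$ satisfies $(f,h)=c_0$ and $\mathcal T_af=-\lambda f$. Since $a\in\mathcal S$, this is impossible for $\Re\lambda\ge0$. By the decay of $\hat k_a$ and compactness, there is $\gamma\in(0,1/4)$ such that
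\[
|1-\hat k_a(\lambda)|\ge1/C_*\qquad\text{for }\Re\lambda\ge-2\gamma,\quad a\in\mathcal V .
\]
For large $\Re\lambda$, the Laplace transform of $\Gamma_a-k_a$ is $\hat k_a^2/(1-\hat k_a)$. In the half-plane $\Re\lambda\ge-2\gamma$ this function is holomorphic and bounded by $C_*(1+|\lambda|)^{-2}$. Moving the contour in the inversion formula to $\Re\lambda=-2\gamma$ gives the bound on $\Gamma_a$.

Finally, differentiating $\mathcal A_a\psi_a=-\beta\theta'$ in $a$ gives $\partial_a\psi_a=\mathcal A_a^{-1}\psi_a'$. Hence $c_0-\Phi_\beta'(a)=c_0(1-\hat k_a(0))$.
\end{proof}

\subsection{Main result}

The two hypotheses are those of \cite{BPR}.
\begin{itemize}
\item[\textbf{(C1)}] $V\in C[0,T]$ solves \eqref{law}, and $V(t)\in\mathcal S$ for all $t\in[0,T]$.
\item[\textbf{(C2)}] $d_\ve:=\|p_\ve-\psi_{V(0)}\|<\delta$.
\end{itemize}

\begin{theorem}[Sharp interface limit for all $\beta$]\label{thm:main}
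Assume \textbf{\upshape(C1)}. There are $\delta,\omega>0$, depending only on $W$, $\beta$ and the range of $V$, such that for all initial data satisfying \eqref{data} and \textbf{\upshape(C2)}, and all small $\ve$,
\begin{equation}\label{main}
|\dot x_\ve(t)-V(t)|\le C\bigl(\mu_\ve+d_\ve e^{-\omega t/\ve}+b_\ve e^{-\kappa t/\ve^2}\bigr),\qquad0\le t\le T .
\end{equation}
Consequently $x_\ve$ converges to $x_0(t)=\int_0^tV(t')\,dt'$ in $C[0,T]$ and in $C^1[t_0,T]$ for every $t_0>0$. If $d_\ve,b_\ve\to0$, it converges in $C^1[0,T]$.
\end{theorem}

\begin{proof}
Let $\mathcal V=V([0,T])$ and take $\gamma$ from Lemma \ref{lem:kernel}. We drop the subscript from $\mu_\ve$, $d_\ve$, $b_\ve$, and set
\[
E(\tau)=|V_\ve(\tau)-V(\ve\tau)|,\qquad I(\tau)=\int_0^\tau e^{-\gamma(\tau-s)}E(s)^2\,ds .
\]

\medskip\noindent STEP 1 (\emph{the Volterra equation}).
Fix $\tau\in[0,T/\ve]$ and put $a=V(\ve\tau)$. For $0\le s\le\tau$ let
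\[
\xi(s)=V_\ve(s)-a,\qquad\eta(\cdot,s)=Q(\cdot,s)-\psi_a .
\]
By \eqref{law}, Lemma \ref{lem:kernel} and the mean value theorem, $|V(t)-V(t')|\le C_*|F(t)-F(t')|$. So \eqref{modulus} gives
\begin{equation}\label{slow}
|F(\ve s)-F(\ve\tau)|+|V(\ve s)-a|\le C\mu(1+\tau-s).
\end{equation}
Subtracting $c_0a=(\psi_a,h)-F(\ve\tau)$ from the relation in \eqref{velocity}, we get
\begin{equation}\label{xi}
c_0\xi(s)=(\eta(s),h)+O\bigl(\mu(1+\tau-s)+be^{-\kappa s/\ve}\bigr).
\end{equation}

By \eqref{eqQ},
\[
\eta_s=\eta_{yy}+V_\ve\eta_y-\eta+\xi\psi_a'-\ve\beta(\chi_y+u_y).
\]
The propagator of $\partial_y^2+V_\ve\partial_y-1$ from time $\sigma$ to time $s$ is explicit:
\[
f\mapsto e^{-(s-\sigma)}(G_{s-\sigma}*f)\bigl(\cdot+X(s)-X(\sigma)\bigr).
\]
Apply Duhamel's formula and pair it with $h$. The source $\ve\beta(\chi_y+u_y)$ contributes $O(\ve)$, since $\|\chi_y\|+\|u\|\le C$ and the derivative of $u$ can be moved onto $h$. Therefore
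\begin{equation}\label{duhamel}
\Bigl|(\eta(s),h)-c_0\int_0^sK_a\bigl(s-\sigma,X(s)-X(\sigma)\bigr)\xi(\sigma)\,d\sigma\Bigr|\le e^{-s}\|h\|\,\|\eta(0)\|+C\ve .
\end{equation}
Here $\|\eta(0)\|\le d+C\mu(1+\tau)$ by Theorem \ref{thm:repr} and \eqref{slow}. Note also that $e^{-s}(1+\tau)\le1+\tau-s$.

Now $X(s)-X(\sigma)=a(s-\sigma)+\int_\sigma^s\xi$. By \eqref{Kbound}, replacing $K_a(s-\sigma,X(s)-X(\sigma))$ with $k_a(s-\sigma)$ changes the integral in \eqref{duhamel} by at most $C_*$ times
\[
\int_0^se^{-(s-\sigma)}|\xi(\sigma)|\int_\sigma^s|\xi(\sigma')|\,d\sigma'\,d\sigma
\le\Bigl(\int_0^se^{-(s-\sigma)/2}|\xi(\sigma)|\,d\sigma\Bigr)^2
\le2\int_0^se^{-(s-\sigma)/2}\xi(\sigma)^2\,d\sigma .
\]
Since $V$ is bounded, \eqref{slow} gives $\xi(\sigma)^2\le2E(\sigma)^2+C\mu(1+\tau-\sigma)$. So the last expression is at most $4I(s)+C\mu(1+\tau-s)$. Together with \eqref{xi} and \eqref{duhamel}, this shows that on $[0,\tau]$
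\begin{equation}\label{volterra}
\xi=k_a\star\xi+f,\qquad|f(s)|\le C_*\bigl(de^{-s}+I(s)\bigr)+C\bigl(\mu(1+\tau-s)+be^{-\kappa s/\ve}\bigr).
\end{equation}

\medskip\noindent STEP 2 (\emph{inversion}).
Apply \eqref{resolvent} at $s=\tau$, where $|\xi(\tau)|=E(\tau)$. By Lemma \ref{lem:kernel},
\[
E(\tau)\le|f(\tau)|+C_*\int_0^\tau e^{-2\gamma(\tau-s)}|f(s)|\,ds .
\]
Insert \eqref{volterra}, and use $I(s)\le e^{\gamma(\tau-s)}I(\tau)$ and $\int_0^\infty be^{-\kappa s/\ve}ds\le C\mu$. This yields
\begin{equation}\label{key}
E(\tau)\le C_*\bigl(de^{-2\gamma\tau}+I(\tau)\bigr)+C\bigl(\mu+be^{-\kappa\tau/\ve}\bigr).
\end{equation}
The constants do not depend on $\tau$, so \eqref{key} holds on all of $[0,T/\ve]$.

\medskip\noindent STEP 3 (\emph{Gronwall argument}).
We have $I(0)=0$ and $I'+\gamma I=E^2$. Let $C_1=4C_*^2$, with $C_*$ from \eqref{key}. Then
\[
I'+\gamma I\le C_1I^2+C_1d^2e^{-\gamma\tau}+C\bigl(\mu^2+e^{-\kappa\tau/\ve}\bigr).
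\]
As long as $I\le\gamma/(2C_1)$, the term $C_1I^2$ is at most $\gamma I/2$, and therefore
\begin{equation}\label{Ibound}
I(\tau)\le\frac{2C_1}{\gamma}\,d^2e^{-\gamma\tau/2}+C(\mu^2+\ve).
\end{equation}
Choose $\delta=\gamma/(4C_1)$. For $d<\delta$ and small $\ve$, the right-hand side of \eqref{Ibound} is less than $\gamma/(4C_1)$. By continuity $I$ never reaches $\gamma/(2C_1)$, so \eqref{Ibound} holds on $[0,T/\ve]$. Substituting it in \eqref{key} gives \eqref{main} with $\omega=\gamma/2$.

Integrating \eqref{main} and using $|x_\ve(0)|\le C\ve^2$, we get $|x_\ve-x_0|\le C\mu$ on $[0,T]$. The statements on convergence follow.
\end{proof}

\begin{remark}[The initial layer cannot be removed]\label{rem:layer}
Let $\beta\|h\|<\sqrt{c_0}$. Since $\|\psi_a'\|\le\beta\sqrt{c_0}$, the rank one part of $\mathcal T_a$ has norm less than $1$. Also $\|(\mathcal A_a+\lambda)^{-1}\|\le1$ for $\Re\lambda\ge0$, so $\mathcal S=\R$. Take $F\equiv0$. As $\Phi_\beta$ is bounded and continuous, \eqref{law} has a constant solution $V_0$. Take $v_\ve=0$ and $p_\ve=\psi_{V_0}+\alpha h$ with $0<\alpha\|h\|<\delta$. Then (C1), (C2) and \eqref{data} hold with $b_\ve^\pm=0$, but \eqref{velocity} gives
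\[
\dot x_\ve(0)\to V_0+\alpha\|h\|^2/c_0\ne V_0 .
\]
Thus (C2) alone does not imply convergence in $C^1[0,T]$, however small $\delta$ is.
\end{remark}

\appendix

\section{An auxiliary inequality}\label{app}

The following fact is classical; we include the argument for completeness.

\begin{lemma}\label{lem:gap}
There is $\nu>0$ such that $(Lu,u):=\int\bigl(u_y^2+W''(\theta)u^2\bigr)\,dy\ge\nu\|u\|_{H^1}^2$ for all $u\in H^1(\R)$ with $(u,\theta')=0$.
\end{lemma}

\begin{proof}
The operator $L$ is self-adjoint and its potential tends to $\kappa_\pm$ at $\pm\infty$. By Weyl's theorem its essential spectrum is $[\kappa,\infty)$ (see, e.g., \cite[Chapter 5]{Hen}). For compactly supported $u=\theta'\varphi$, integration by parts gives $(Lu,u)=\int h\varphi_y^2\,dy$, so $L\ge0$. The kernel of $L$ is spanned by $\theta'$, because the Wronskian of two solutions in $H^2$ is constant and integrable, hence zero. So $0$ is a simple isolated eigenvalue, and $(Lu,u)\ge\nu_0\|u\|^2$ for $u\perp\theta'$, with some $\nu_0>0$. Adding a small multiple of the inequality $(Lu,u)\ge\|u_y\|^2-C\|u\|^2$ completes the proof.
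\end{proof}

\end{document}
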